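\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sa}{\mathsf a}
\newcommand{\bb}{\mathsf b}
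\newcommand{\cc}{\mathsf c}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral triples and summability for higher-rank graphs\\ and Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $K$-homology class of the $C^*$-algebra of a finite, strongly connected higher-rank graph is represented by an explicit spectral triple on its Kumjian--Pask algebra. The Dirac operators have logarithmic spectral growth, and their absolute values are scalar on the wavelet spaces of Farsi, Gillaspy, Kang and Packer. The commutators of the associated Fredholm modules have $j$th singular value $O(1/\log j)$. We then introduce a transversality condition on the colors of the graph, and prove that under this condition every Fredholm module with nonzero class obeys a matching lower bound $c/\log j$, where $c$ depends only on the graph. Finally, we verify transversality for the graphs of groups acting freely and cocompactly on Euclidean buildings of dimension at least two. Thus no nonzero $K$-homology class of their boundary crossed products is finitely summable on the natural smooth subalgebra, in contrast with the known results for Cuntz--Krieger algebras and hyperbolic groups.
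\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L87, 19K33, 46L05, 20E42.

\tableofcontents

\section{Introduction}

The Dirac operator of a spectral triple carries two kinds of information: the growth of its spectrum gives a dimension, and its sign gives a $K$-homology class. In this paper we study how the two constrain each other for the $C^*$-algebra of a finite higher-rank graph (or $k$-graph) $\Lambda$. We construct spectral triples in all $K$-homology classes of $C^*(\Lambda)$. For the $k$-graphs which come from Euclidean buildings, among others, we also find the exact summability of every nonzero class.

Higher-rank graphs were defined by Kumjian and Pask \cite{KP}, following work of Robertson and Steger \cite{RS} on groups acting on $\widetilde A_2$-buildings. Farsi, Gillaspy, Julien, Kang and Packer \cite{FGJKP} attached finitely summable spectral triples of Pearson--Bellissard type \cite{PB} to the infinite path space $\Lambda^\infty$. They showed that these recover the measure $M$ of an Huef, Laca, Raeburn and Sims \cite{aHLRS} and the wavelet decomposition of $L^2(\Lambda^\infty,M)$ from \cite{FGKP}. Those triples are defined over the commutative algebra $C(\Lambda^\infty)$. The same authors built triples over $C^*(\Lambda)$ in \cite{FGJKP2}, but their Dirac operators are bounded below and so have class zero. The triples of Pask, Rennie and Sims \cite{PRS} are semifinite and require a faithful trace.

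A theorem of Connes \cite{Connes} shows that a unital $C^*$-algebra without tracial states has no finitely summable spectral triple. This obstruction does not apply to bounded Fredholm modules, and in rank one it can be circumvented. Goffeng and Mesland \cite{GM} represented every odd class of a Cuntz--Krieger algebra by a $\theta$-summable spectral triple whose phase is finitely summable on the $*$-algebra of the generators. Gerontogiannis \cite{G} proved finite summability of all classes, even and odd, for Ruelle algebras, and Emerson and Nica \cite{EN} did so for boundary crossed products of a large class of hyperbolic groups. Spectral triples on Cuntz--Krieger algebras with wavelet eigenbases, exhausting the odd $K$-homology, appear in \cite{GGM}; see \cite{DGL} for recent work on crossed products. In the other direction, Puschnigg \cite{Pu} showed that no nonzero class of the reduced $C^*$-algebra of a higher-rank lattice is finitely summable on the group ring. It is natural to ask whether the classes of $C^*(\Lambda)$ have geometric representatives at all when $k\geq2$, and how summable these can be.

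Our first main result, Theorem \ref{thm:existence}, answers the first question for every finite, strongly connected $k$-graph. Each class, even or odd, is represented by a spectral triple over $\cA_\Lambda=\operatorname{span}\{s_\mu s_\nu^*\}$, acting on finitely many copies of the GNS space of the state given by $M$. The heat operator $e^{-t|D|}$ is trace class for large $t$, and $|D|$ is scalar on each wavelet space of \cite{FGKP}. Under a primitivity hypothesis the heat trace recovers $M$ (Proposition \ref{prop:heat}). These triples therefore retain the two main features of \cite{FGJKP}, while exhausting the $K$-homology of the noncommutative algebra.

Our second main result, Theorem \ref{thm:lower}, concerns all Fredholm modules, on arbitrary Hilbert spaces. Write $\eps_j(F)$ for the largest among the $j$th singular values of $1-F^2$ and of the commutators of $F$ with the generators. Suppose that the colors of $\Lambda$ are \emph{transverse} (Definition \ref{def:transverse}). Then for every nonzero class $\alpha$,
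\begin{equation}\label{eq:intro}
\frac{c}{\log j}\ \leq\ \inf_{[F]=\alpha}\eps_j(F)\ \leq\ \frac{C_\alpha}{\log j}\qquad\text{for all }j\geq2,
\end{equation}
where $c>0$ depends only on $\Lambda$, and a single module gives the upper bound for all $j$. In particular no nonzero class is finitely summable on $\cA_\Lambda$, and passing to the Lipschitz regular twisted triples of Connes and Moscovici \cite{CM} does not help.

Theorem \ref{thm:building} shows that the colors are transverse for the $k$-graph of any group acting freely and cocompactly, by type-rotating automorphisms, on a thick regular Euclidean building of dimension $k\geq2$. This includes irreducible lattices in products of trees and groups acting on exotic $\widetilde A_2$-buildings. So \eqref{eq:intro} holds for their boundary crossed products (Corollary \ref{cor:boundary}), and the higher-rank analogue of the theorem of Emerson and Nica is false.

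The lower bound has two limitations. It concerns dense subalgebras which contain $\cA_\Lambda$, and it needs a hypothesis on the factorization rules. Example \ref{ex:cont} gives two $2$-graphs with the same adjacency matrices and isomorphic $C^*$-algebras, of which one satisfies \eqref{eq:intro} and the other has a nonzero class with finite-rank commutators. We do not claim that transversality is necessary for \eqref{eq:intro}.

Several ideas below come from earlier work. The duality argument of Section \ref{sec:duality} adapts the Fock space constructions of Kaminker and Putnam \cite{KaPu} and of Popescu and Zacharias \cite{PZ}, and the use of duality to produce summable cycles follows \cite{GM,EN,G}. The operator $N$ of Section \ref{sec:gns} is a filtration operator in the manner of \cite{Connes}. The averaging estimate in Lemma \ref{lem:transfer} is in the spirit of Voiculescu's work on the Macaev ideal \cite{V}. Comparing averages along different walls of a Weyl chamber is a technique familiar from strong property (T) \cite{L,LSW}.

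Section \ref{sec:background} fixes notation and introduces the wavelet filtration. In Section \ref{sec:triples} we construct the spectral triples. Section \ref{sec:lower} defines transversality and proves the lower bound, and Section \ref{sec:buildings} treats buildings.

\section{Higher-rank graphs and Fredholm modules}\label{sec:background}

Throughout, $\N$ contains $0$. For $n\in\Z^k$ we write $|n|=\sum|n_i|$ and $|n|_\infty=\max|n_i|$, and $\one=e_1+\dots+e_k$. The letter $C$ denotes constants which may change from line to line.

\subsection{Higher-rank graphs and their $C^*$-algebras}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each path of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We call $\mu$ the initial and $\nu$ the terminal segment. Put $\Lambda^n=d^{-1}(n)$, and let $v\Lambda^nw$ be the set of paths in $\Lambda^n$ with range $v$ and source $w$. The paths of degree $e_i$ are the \emph{edges of color $i$}. The adjacency matrices are $A_i(v,w)=\#(v\Lambda^{e_i}w)$, and $A^n=\prod_iA_i^{n_i}$. The following is a standing hypothesis.

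\begin{hypothesis}\label{hyp}
Each $\Lambda^n$ is finite, and there are numbers $\rho_i\geq1$ and vectors $x,y\in(0,1]^{\Lambda^0}$ with $\sum_vx_v=1$ such that $A_ix=\rho_ix$ and $A_i^Ty=\rho_iy$ for all $i$.
\end{hypothesis}

This holds for every finite, strongly connected $k$-graph with edges of each color, by the Perron--Frobenius theory of \cite{aHLRS} applied to $\Lambda$ and to the opposite graph $\Lambda^{op}$. It implies that neither $\Lambda$ nor $\Lambda^{op}$ has sources, and that $A^n(v,w)\leq C\rho^n$, where $\rho^n=\prod_i\rho_i^{n_i}$.

The algebra $\cO=C^*(\Lambda)$ is universal for partial isometries $s_\lambda$ such that the $s_v$, $v\in\Lambda^0$, are orthogonal projections and
\[
s_\lambda s_\mu=s_{\lambda\mu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*.
\]
It is unital and nuclear, and it is the reduced $C^*$-algebra of the path groupoid of $\Lambda$ \cite{KP}. The gauge action is $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$ for $z\in\T^k$. The \emph{Kumjian--Pask algebra} $\cA_\Lambda=\operatorname{span}\{s_\mu s_\nu^*\}$ is the dense $*$-subalgebra generated by the $s_\lambda$ with $|d(\lambda)|\leq1$.

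\begin{example}\label{ex:two}
We will follow two one-vertex $2$-graphs with $A_1=(3)$ and $A_2=(5)$. The first, $\Lambda_\times$, is the Cartesian product of two $1$-graphs, so $C^*(\Lambda_\times)=\cO_3\otimes\cO_5$. The second, $\Lambda_{\rm od}$, has as paths of degree $n$ the maps $z\mapsto3^{n_1}5^{n_2}z+l$ with $l$ an integer and $0\leq l<3^{n_1}5^{n_2}$, under composition. The two $C^*$-algebras are isomorphic \cite[Proposition 5.10]{BOS}, with $K^0\cong K^1\cong\Z/2$.
\end{example}

\subsection{Fredholm modules and summability}

A \emph{Fredholm module} $(H,F)$ over $\cO$ consists of a unital representation of $\cO$ on a separable Hilbert space $H$ and a self-adjoint contraction $F$ such that $1-F^2$ and all $[F,a]$ are compact. In the even case $H$ is graded, $\cO$ preserves the grading and $F$ reverses it. These normalizations can always be arranged without changing the class $[F]\in K^*(\cO)$ or worsening the summability. We refer to \cite{HR} for $K$-homology.

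Let $\sigma_1(T)\geq\sigma_2(T)\geq\cdots$ be the singular values of a compact operator $T$. They satisfy $\sigma_{lj}(T_1+\dots+T_l)\leq\sum_i\sigma_j(T_i)$.

\begin{defn}
The \emph{summability profile} of $(H,F)$ is the sequence
\[
\eps_j(F)=\max\big\{\sigma_j(1-F^2),\ \sigma_j([F,s_\lambda]):|d(\lambda)|\leq1\big\}.
\]
The module is \emph{finitely summable on $\cA_\Lambda$} if $\sum_j\eps_j(F)^p<\infty$ for some $p<\infty$.
\end{defn}

Another finite generating set of $\cA_\Lambda$ gives a profile $\eps'$ with $\eps'_{Cj}\leq C\eps_j$ and $\eps_{Cj}\leq C\eps'_j$. Bounds such as \eqref{eq:intro} are therefore independent of the generators.

A \emph{spectral triple} $(\cA_\Lambda,H,D)$ consists of a faithful unital representation and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\cA_\Lambda$ preserves $\Dom D$ and $[D,a]$ is bounded. Its class is $[\sgn D]$, where $\sgn0=0$.

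\subsection{The wavelet filtration}\label{sec:gns}

The measure $M$ on $\Lambda^\infty$ is given on cylinder sets by $M([\lambda])=\rho^{-d(\lambda)}x_{s(\lambda)}$. Composing it with the conditional expectation onto $C(\Lambda^\infty)$ gives the faithful, gauge-invariant state
\[
\phi(s_\mu s_\nu^*)=\delta_{\mu,\nu}\,\rho^{-d(\mu)}x_{s(\mu)}.
\]
Let $\cH$ be its GNS space, with cyclic vector $\xi_\phi$. The vectors $s_\lambda s_\lambda^*\xi_\phi$ span a copy of $L^2(\Lambda^\infty,M)$. As in \cite{FGJKP}, put $\mathscr V_n=\operatorname{span}\{s_\lambda s_\lambda^*\xi_\phi:d(\lambda)=n\one\}$. The \emph{wavelet spaces} are $\mathcal W_n=\mathscr V_{n+1}\ominus\mathscr V_n$.

\begin{defn}
Let $Q_n$ be the projection onto $\cH_n=\operatorname{span}\{s_\mu s_\nu^*\xi_\phi:d(\mu),d(\nu)\leq n\one\}$, with $Q_{-1}=0$, and let $N=\sum_{n\geq0}(n+1)(Q_n-Q_{n-1})$. A bounded operator $X$ is \emph{banded} if $(Q_n-Q_{n-1})X(Q_{n'}-Q_{n'-1})=0$ whenever $|n-n'|$ is large enough.
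\end{defn}

Banded operators form a $*$-algebra. They preserve $\Dom N$ and have bounded commutator with $N$, because they have finitely many nonzero diagonals.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] Every $a\in\cA_\Lambda$ is banded.
\item[(b)] We have $\sigma_j(N^{-1})=O(1/\log j)$, and $\Tr e^{-tN}<\infty$ for large $t$.
\item[(c)] The vectors $\delta_\lambda=x_{s(\lambda)}^{-1/2}s_\lambda\xi_\phi$ are orthonormal, and $N\delta_\lambda=(1+|d(\lambda)|_\infty)\delta_\lambda$. We denote their closed span by $\ell^2(\Lambda)$.
\item[(d)] The space $\mathcal W_n$ is orthogonal to $\ell^2(\Lambda)$, and $N=n+2$ on $\mathcal W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s_v$ preserves $\cH_n$. For an edge $e$, the Cuntz--Krieger relations show that $s_e$ and $s_e^*$ map $\cH_n$ into $\cH_{n+1}$. This gives (a). Part (b) holds because $\dim\cH_n\leq e^{C(n+1)}$.

Vectors of different gauge degree are orthogonal, and $\cH_n$ contains only the degrees $c$ with $|c|_\infty\leq n$. Together with the formula for $\phi$, this gives (c).

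The projection onto $L^2(\Lambda^\infty,M)$ kills $s_\mu s_\nu^*\xi_\phi$ when $\mu\neq\nu$, so it maps $\cH_n$ onto $\mathscr V_n\subseteq\cH_n$. Hence $\mathcal W_n\subseteq\cH_{n+1}\ominus\cH_n$. Finally, $\mathcal W_n$ has gauge degree $0$, and the degree $0$ part of $\ell^2(\Lambda)$ is $\mathscr V_0$.
\end{proof}

\section{Spectral triples for the $K$-homology of higher-rank graphs}\label{sec:triples}

In Section \ref{sec:duality} we show that every class in $K^*(\cO)$ comes from a $K$-theory class of the opposite graph. Section \ref{sec:dirac} turns such a $K$-theory class into a Dirac operator.

\subsection{A duality extension}\label{sec:duality}

Write $t_\lambda$ for the generators of $C^*(\Lambda^{op})$. Thus $t_\mu t_\lambda=t_{\lambda\mu}$, $t_\lambda^*t_\lambda=t_{r(\lambda)}$ and $t_v=\sum_{\lambda\in\Lambda^nv}t_\lambda t_\lambda^*$. Let $\Sigma=\{u\in(0,1]^k:|u|=1\}\cong\mathbb R^{k-1}$ be the open simplex, and put
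\[
B=C^*(\Lambda^{op})\otimes C_0(\Sigma).
\]
For $f\in C_0(\Sigma)$ and $n\in\N^k$, set $f(n)=f(n/|n|)$ if all $n_i>0$, and $f(n)=0$ otherwise. Define operators on $\ell^2(\Lambda)$ by
\[
\sL_\mu\delta_\lambda=\delta_{\mu\lambda},\qquad \sR_\mu\delta_\lambda=\delta_{\lambda\mu},\qquad f^\sharp\delta_\lambda=f(d(\lambda))\delta_\lambda,
\]
where $\delta_{\mu\lambda}=0$ if the paths are not composable. We extend them by zero to $\cH$. They are banded by Lemma \ref{lem:N}(c). If $f\in C_c^\infty(\Sigma)$, then for fixed $m\in\N^k$ we have
\begin{equation}\label{eq:f}
f(n+m)-f(n)=O\big(1/(1+|n|)\big),\qquad f(n)=0\ \text{ for all but finitely many }n\not\geq m.
\end{equation}
The first statement holds because $f$ extends to a smooth homogeneous function of degree $0$.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item[(a)] Let $X=\sR_\mu\sR_\nu^*f^\sharp$ with $f\in C_c^\infty(\Sigma)$, and let $a\in\cA_\Lambda$. Then $[X,a]N$ and $[X^*,a]N$ are bounded.
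\item[(b)] There is a $*$-homomorphism $\kappa$ from $B$ to the Calkin algebra of $\cH$ which sends $t_\mu t_\nu^*\otimes f$ to the class of $\sR_\mu\sR_\nu^*f^\sharp$. Its range commutes with the image of $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
For banded $Y$, the operator $YN$ is bounded if and only if $NY$ is. So in (a) it suffices to treat $X$, with $a=s_\eta$ or $a=s_\eta^*$. Write $Y\equiv Y'$ if $Y-Y'=Q_n(Y-Y')Q_n$ for some $n$.

On the vectors $\delta_\lambda$ with $d(\lambda)\geq d(\eta)$, the operators $s_\eta$ and $s_\eta^*$ agree with $\sL_\eta$ and $\sL_\eta^*$. By \eqref{eq:f}, up to $\equiv$ both $X$ and $X^*$ have range in the closed span of these vectors. Hence $[X,a]\equiv[X,\sL]$, where $\sL=\sL_\eta$ or $\sL_\eta^*$. Now
\[
[X,\sL]=\sR_\mu\sR_\nu^*[f^\sharp,\sL]+[\sR_\mu\sR_\nu^*,\sL]f^\sharp.
\]
By unique factorization, $[\sR_\mu\sR_\nu^*,\sL]\delta_\lambda=0$ when $d(\lambda)\geq d(\eta)+d(\nu)$, so the second term is $\equiv0$. The operator $[f^\sharp,\sL]N$ is bounded by \eqref{eq:f}. This proves (a).

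For (b), the $\sR_\mu$ satisfy the relations of the $t_\mu$, except that $\sum_{\mu\in\Lambda^nv}\sR_\mu\sR_\mu^*=\sR_v$ holds only on the $\delta_\lambda$ with $d(\lambda)\geq n$. By \eqref{eq:f}, modulo compacts the $f^\sharp$ commute with the $\sR_\mu$ and annihilate the defect in this relation. So the $\sR_\mu$ define a Cuntz--Krieger $\Lambda^{op}$-family of multipliers of the ideal that the $f^\sharp$ generate, and this gives $\kappa$. The last claim follows from (a).
\end{proof}

Let $\Delta\in KK^1(\cO\otimes B,\C)$ be the class of the extension with Busby map $a\otimes b\mapsto a\kappa(b)$. By the proof above, this map sends $s_\eta\otimes t_\mu\otimes f$ to the class of $\sL_\eta\sR_\mu f^\sharp$.

\begin{prop}\label{prop:duality}
There is a class $\widehat\Delta\in K_1(B\otimes\cO)$ such that $\alpha=\pm(\widehat\Delta\otimes_{\cO}\alpha)\otimes_B\Delta$ for every $\alpha\in K^i(\cO)$, $i=0,1$.
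\end{prop}

\begin{proof}
The elements $w_n=\sum_{\mu\in\Lambda^n}t_\mu\otimes s_\mu^*$ satisfy $w_mw_n=w_{m+n}$ and $w_n^*w_n=w_nw_n^*=w_0$. Hence $z^n\mapsto w_n$ defines a $*$-homomorphism $C(\T^k)\to C^*(\Lambda^{op})\otimes\cO$. Tensoring with $C_0(\Sigma)$ gives $\iota:C_0(\T^k\times\Sigma)\to B\otimes\cO$. Choose an open ball $U\subseteq\T^k$, let $\beta$ generate $K_1(C_0(U\times\Sigma))\cong\Z$, and put $\widehat\Delta=\iota_*\beta$. By associativity of the Kasparov product, it is enough to show that $\widehat\Delta\otimes_B\Delta=\pm1$ in $KK(\cO,\cO)$.

Pull the extension $\Delta\otimes1_{\cO}$ back along $\mathrm{id}_{\cO}\otimes\iota$. The result is an extension of $\cO\otimes C_0(\T^k\times\Sigma)$, realized on the Hilbert $\cO$-module $\bigoplus_\lambda\delta_\lambda\otimes s_{s(\lambda)}\cO$. The formula
\[
\delta_\lambda\otimes a\mapsto\delta_{d(\lambda)}\otimes s_\lambda a
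\]
defines a unitary from this module onto $\ell^2(\N^k)\otimes\cO$. Write $S^n$ for the shifts of $\ell^2(\N^k)$. The unitary carries
\[
\sL_\eta\otimes1\ \text{ to }\ S^{d(\eta)}\otimes s_\eta,\qquad\sum_{\mu\in\Lambda^n}\sR_\mu\otimes s_\mu^*\ \text{ to }\ S^n\otimes1,
\]
and it carries $f^\sharp$ to multiplication by $f(n)$. So the pulled-back Busby map is $(\tau\otimes\mathrm{id}_{\cO})\circ\Theta$. Here $\tau(z^m\otimes f)$ is the class of $S^mf$, and $\Theta$ is the automorphism of $C_0(\T^k\times\Sigma,\cO)$ given by $(\Theta g)(z,u)=\gamma_z(g(z,u))$.

Since $U$ is contractible, the restriction of $\Theta$ to $C_0(U\times\Sigma,\cO)$ is homotopic to the identity. Therefore $\widehat\Delta\otimes_B\Delta$ is $1_{\cO}$ times the index pairing of $\beta$ with $\tau$, up to sign. Under the Fourier transform, $\tau$ is the extension of order zero pseudodifferential operators on $\T^k$, restricted to the open subset $\T^k\times\Sigma$ of the cosphere bundle. The class $\beta$ is the Bott element of an open ball in that bundle, so its index is $\pm1$ by the Atiyah--Singer theorem \cite{AS}.
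\end{proof}

The next consequence will be needed in Section \ref{sec:lower}.

\begin{cor}\label{cor:gap}
There is $\eta_0>0$, depending only on $\Lambda$, such that every Fredholm module $(H,G)$ with $\eps_1(G)\leq\eta_0$ has class zero.
\end{cor}

\begin{proof}
Let $E$ be the unitization of the suspension of $B$. Write $\widehat\Delta=[p]-[p']$ with projections $p,p'\in M_h(E)\otimes\cO$. The product of $[p]$ with $[G]$ is represented by the operator $p(1\otimes G)p$ on the Hilbert $E$-module $p(E^h\otimes H)$.

Approximate $p$ by an element of the algebraic tensor product of $M_h(E)$ with $\cA_\Lambda$. This shows that $\|[1\otimes G,p]\|\leq1/2$ when $\eta_0$ is small enough. Then $(p(1\otimes G)p)^2\geq(3/4-\eta_0)p$, so the operator is invertible and the product is zero. The same holds for $p'$. Thus $\widehat\Delta\otimes_{\cO}[G]=0$, and $[G]=0$ by Proposition \ref{prop:duality}.
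\end{proof}

\subsection{Dirac operators and wavelets}\label{sec:dirac}

We recall the standard description of the product with $\Delta$ in terms of Paschke duality; see \cite[Chapters 5 and 8]{HR} and \cite[Section 4]{G}. Extend $\kappa$ unitally to matrices over the unitization $B^+$. A class $\beta\in K_*(B)$ is described by an invertible self-adjoint $g\in M_h(B^+)$ whose scalar part $g_\infty$ satisfies $g_\infty^2=1$. For $K_0$ one takes $g=2p-1$ with $p$ a projection, and for $K_1$ one takes $g=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ with $u$ unitary. Let $T$ be a self-adjoint lift of $\kappa(g)$, chosen off-diagonal in the second case. Then $(\C^h\otimes\cH,\sgn T)$ is a Fredholm module, odd in the first case and even in the second, and its class is $\pm\beta\otimes_B\Delta$.

We write $N$ also for $1\otimes N$.

\begin{thm}\label{thm:existence}
Let $\Lambda$ satisfy Hypothesis \ref{hyp}, and let $\alpha\in K^i(C^*(\Lambda))$, $i=0,1$. There is a spectral triple $(\cA_\Lambda,\C^h\otimes\cH,D)$ of class $\alpha$ with the following properties.
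\begin{enumerate}
\item[(a)] The operator $|D|-N$ is bounded. In particular $\Tr e^{-t|D|}<\infty$ for large $t$.
\item[(b)] The phase $F=\sgn D$ satisfies $\eps_j(F)=O(1/\log j)$.
\item[(c)] The subspace $\C^h\otimes\ell^2(\Lambda)$ reduces $D$, and $|D|=N$ on its complement. In particular $|D|=n+2$ on $\C^h\otimes\mathcal W_n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:duality}, $\alpha=[\sgn T]$ for some $g$ and $T$ as above. Invertibility is an open condition, so we may assume that the entries of $g-g_\infty$ are finite sums of elements $t_\mu t_\nu^*\otimes f$ with $f\in C_c^\infty(\Sigma)$. Replace each of these by $\sR_\mu\sR_\nu^*f^\sharp$ and take the self-adjoint part. This gives a lift $T=g_\infty\otimes1+T_0$ which is banded and Fredholm, with $T_0$ supported on $\C^h\otimes\ell^2(\Lambda)$. By Lemma \ref{lem:kappa}(a), $[T,a]N$ is bounded for all $a\in\cA_\Lambda$.

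Let $E_+,E_0,E_-$ be the spectral projections of $T$ for $(0,\infty)$, $\{0\}$ and $(-\infty,0)$, and put $F=E_+-E_-$. Since $T$ is Fredholm, these are holomorphic functions of $T$, and $E_0$ has finite rank. The bounded operators which preserve $\Dom N$ and have bounded commutator with $N$ form an algebra closed under holomorphic functional calculus. So it contains the resolvents of $T$ and the three projections. The identity
\[
[(z-T)^{-1},a]N=(z-T)^{-1}\cdot[T,a]N\cdot N^{-1}(z-T)^{-1}N
\]
and the Cauchy formula show that $[F,a]N$ is bounded. Part (b) now follows from Lemma \ref{lem:N}(b).

Define
\[
N'=E_+NE_++E_0NE_0+E_-NE_-,\qquad D=FN'.
\]
The difference $N'-N$ is the sum of the three operators $E_\bullet[N,E_\bullet]$, so it is bounded. Thus $N'\geq1$ is self-adjoint on $\Dom N$, has compact resolvent, and commutes with the three projections. It follows that $D$ is self-adjoint with compact resolvent, that $\sgn D=F$, and that $|D|=N'-E_0NE_0$. This gives (a). The commutator
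\[
[D,a]=[F,a]N'+F[N',a]
\]
is bounded for $a\in\cA_\Lambda$. In the even case the grading commutes with $N$ and exchanges $E_+$ with $E_-$, so it anticommutes with $D$.

Finally, $\C^h\otimes\ell^2(\Lambda)$ reduces $N$ and $T$. On its complement $T=g_\infty\otimes1$, so $D=g_\infty\otimes N$ there. With Lemma \ref{lem:N}(d), this proves (c).
\end{proof}

\subsection{The heat trace and the measure $M$}

The Dixmier traces of \cite{FGJKP} recover $M$. For our triples the same role is played by the heat trace. Put $\bar\rho=\rho_1\cdots\rho_k$.

\begin{prop}\label{prop:heat}
Suppose that all $\rho_i>1$ and that $A_1\cdots A_k$ is primitive. Let $D$ be as in Theorem \ref{thm:existence}. Then $\Tr e^{-t|D|}$ is finite exactly for $t>2\log\bar\rho$, and
\[
\lim_{t\searrow2\log\bar\rho}\frac{\Tr(ae^{-t|D|})}{\Tr(e^{-t|D|})}=\phi(a)\qquad(a\in\cO).
\]
In particular the limit is $\int f\,dM$ for $a=f\in C(\Lambda^\infty)$.
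\end{prop}

\begin{proof}
Write $c=c_+-c_-$ for the positive and negative parts of $c\in\Z^k$. For $|c|_\infty\leq n$, the part $\cH_{n,c}$ of $\cH_n$ of gauge degree $c$ has the orthogonal basis
\[
\{s_\mu s_\nu^*\xi_\phi:d(\mu)=n\one-c_-,\ d(\nu)=n\one-c_+,\ s(\mu)=s(\nu)\}.
\]
Hence $\dim\cH_{n,c}\leq C\bar\rho^{2n}\rho^{-c_+-c_-}$, and the last factor is summable over $c$.

Let $a=s_\eta s_\zeta^*$. If $d(\eta)\neq d(\zeta)$, then $\Tr(aQ_n)=0$. If $d(\eta)=d(\zeta)=m$ and $n\one-c_-\geq m$, the trace of $a$ on $\cH_{n,c}$ is
\[
\delta_{\eta,\zeta}\sum_{v,w}A^{n\one-c_--m}(s(\eta),v)\,A^{n\one-c_+}(w,v).
\]
By primitivity, $\rho^{-l}A^l(v,w)\to x_vy_w/\langle x,y\rangle$ as all coordinates of $l$ tend to infinity. Dominated convergence gives $\bar\rho^{-2n}\Tr(aQ_n)\to K\phi(a)$, with $K>0$ independent of $a$. Since
\[
\Tr(ae^{-tN})=(1-e^{-t})\sum_ne^{-t(n+1)}\Tr(aQ_n),
\]
the statement holds with $N$ in place of $|D|$, first for $a\in\cA_\Lambda$ and then for all $a$ by density.

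The operators $|D|$ and $N$ differ only on $\C^h\otimes\ell^2(\Lambda)$, and by a bounded amount. There are $O(\bar\rho^{\,n})$ paths with $|d(\lambda)|_\infty\leq n$. So on this subspace both heat traces stay bounded as $t\searrow2\log\bar\rho$, and they do not affect the limit.
\end{proof}

\section{Transverse colors and lower bounds for summability}\label{sec:lower}

We now show that the rate in Theorem \ref{thm:existence}(b) is often the best possible. The matrix coefficients $s_\lambda^*Fs_\mu$ of a Fredholm module define a function on pairs of paths. If the commutators of $F$ decay quickly, this function is close to one which depends only on the edges of a single color, and this is true for each color. Transversality then forces it to be nearly constant.

\subsection{Transverse colors}

For $n\in\N^k$, let $\sF_n$ be the space of complex functions on the pairs $(\lambda,\mu)\in\Lambda^n\times\Lambda^n$ with $r(\lambda)=r(\mu)$, with the Hilbert norm
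\[
\|f\|^2=\rho^{-n}\sum_{\lambda,\mu}y_{r(\mu)}|f(\lambda,\mu)|^2.
\]
The weight $p(\nu)=\rho^{-d(\nu)}y_{r(\nu)}/y_{s(\nu)}$ is multiplicative, and $\sum_{\nu\in\Lambda^nv}p(\nu)=1$ by Hypothesis \ref{hyp}. For $m\leq n$ we regard $\sF_m$ as a subspace of $\sF_n$, by setting
\[
f(\nu\lambda,\nu'\mu)=\delta_{\nu,\nu'}f(\lambda,\mu)\qquad(\nu,\nu'\in\Lambda^{n-m}).
\]
These inclusions are isometric and compatible. The orthogonal projection $P_m$ of $\sF_n$ onto $\sF_m$ is
\[
(P_mf)(\lambda,\mu)=\sum_{\nu\in\Lambda^{n-m}r(\lambda)}p(\nu)f(\nu\lambda,\nu\mu).
\]
The subspace $\sF_{Re_i}$ of $\sF_{R\one}$ thus consists of functions of terminal segments of color $i$.

\begin{defn}\label{def:transverse}
The colors of $\Lambda$ are \emph{transverse} if all $\rho_i>1$, and there are $m\in\N^k$ and $C>0$ such that for all sufficiently large $R\in\N$,
\begin{equation}\label{eq:transverse}
\|f-P_mf\|^2\leq C\sum_{i=1}^k\|f-P_{Re_i}f\|^2\qquad(f\in\sF_{R\one}).
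\end{equation}
\end{defn}

This never holds for $k=1$, since then the right-hand side vanishes. Note that \eqref{eq:transverse} is an inequality between operators. It therefore holds also for functions with values in a Hilbert space.

\begin{example}\label{ex:complete}
Let $\Lambda$ have one vertex and all $\rho_i>1$. Suppose that for two colors $i\neq i'$, each pair $(\alpha,\beta)$ of edges of colors $i',i$ occurs in exactly one relation $\alpha\lambda=\beta\mu$ of degree $e_i+e_{i'}$, and so does each pair $(\lambda,\mu)$ of edges of colors $i,i'$. Filling in squares one at a time extends both properties to paths of degrees $Re_i$ and $Re_{i'}$.

If $\alpha\lambda=\beta\mu$ and $\alpha\lambda'=\beta\mu'$, the first property gives $\lambda=\lambda'$ and $\mu=\mu'$. By the second, each pair $(\lambda,\mu)$ arises exactly once. Hence $\langle f,g\rangle=\langle P_0f,P_0g\rangle$ for $f\in\sF_{Re_i}$ and $g\in\sF_{Re_{i'}}$. So \eqref{eq:transverse} holds with $m=0$ and $C=1$. This applies in particular to $\Lambda_\times$.
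\end{example}

\subsection{Transfer operators}

Fix a unital representation of $\cO$ on $H$, and let $\mathcal B$ be the algebra of bounded operators which commute with every $s_v$. For $T\in\mathcal B$, put
\[
\Phi^n(T)=\sum_{\mu\in\Lambda^n}s_\mu Ts_\mu^*,\qquad\cL^n(T)=\sum_{\mu\in\Lambda^n}p(\mu)s_\mu^*Ts_\mu.
\]
The $\Phi^n$ are unital $*$-endomorphisms of $\mathcal B$, and the $\cL^n$ are unital completely positive maps. Both families are semigroups indexed by $\N^k$. We have $\Phi^n(T)s_\mu=s_\mu T$ for $\mu\in\Lambda^n$, and therefore
\begin{equation}\label{eq:module}
\cL^n(S\,\Phi^n(T))=\cL^n(S)\,T\qquad(S,T\in\mathcal B).
\end{equation}
For a unit vector $\xi\in H$, define $T^{[n]}\in\sF_n\otimes H$ by $T^{[n]}(\lambda,\mu)=s_\lambda^*Ts_\mu\xi$.

\begin{lemma}\label{lem:transfer}
Let $T\in\mathcal B$ and $y_*=\min_vy_v$.
\begin{enumerate}
\item[(a)] In $\sF_{m+n}\otimes H$ we have $T^{[m]}=\Phi^n(T)^{[m+n]}$ and $P_m(T^{[m+n]})=\cL^n(T)^{[m]}$.
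\item[(b)] $y_*\langle\xi,\cL^n(T^*T)\xi\rangle\leq\|T^{[n]}\|^2\leq\langle\xi,\cL^n(T^*T)\xi\rangle$.
\item[(c)] $\|T\|^2\leq C_n\|\cL^n(T^*T)\|$, where $C_n$ depends only on $\Lambda$ and $n$.
\item[(d)] If $T\geq0$ is compact, then $\|\cL^n(T)\|\leq\sigma_j(T)+y_*^{-1}j\rho^{-n}\|T\|$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. Since $Ts_\mu\xi\in s_{r(\mu)}H$, summing over $\lambda$ gives $\|T^{[n]}\|^2=\sum_\mu p(\mu)y_{s(\mu)}\|Ts_\mu\xi\|^2$, and (b) follows. For (c), use $T=\sum_{\mu\in\Lambda^n}Ts_\mu s_\mu^*$ and $p(\mu)\|Ts_\mu\|^2\leq\|\cL^n(T^*T)\|$.

For (d), let $E\in\mathcal B$ be the spectral projection of $T$ for $(\sigma_j(T),\infty)$. It has rank less than $j$, and $T\leq\sigma_j(T)+\|T\|E$. Moreover
\[
\|\cL^n(E)\|\leq\Tr\cL^n(E)\leq\max_{\mu\in\Lambda^n}p(\mu)\Tr E\leq y_*^{-1}\rho^{-n}j.\qedhere
\]
\end{proof}

\subsection{The lower bound}

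For the rest of this section we assume that the colors are transverse. Let $m$ be as in Definition \ref{def:transverse}, and put $\rho_*=\min_i\rho_i>1$. Given a Fredholm module $(H,F)$ and $R\geq|m|$, define
\[
F_0=\sum_vs_vFs_v\in\mathcal B,\qquad G_R=\cL^{R\one-m}(F_0).
\]
Then $G_R$ is a self-adjoint contraction, and it reverses the grading in the even case. The difference $G_R-F$ is compact, because $F$ commutes with $\cO$ modulo compacts. So $(H,G_R)$ is a Fredholm module with the same class as $(H,F)$.

\begin{prop}\label{prop:main}
There are constants $C$ and $R_0$, depending only on $\Lambda$, with the following property. Let $(H,F)$ be a Fredholm module, let $R\geq R_0$ and $j\geq1$, and suppose that
\[
\theta:=\eps_j(F)+(j\rho_*^{-R})^{1/2}\leq1/R.
\]
Then $\eps_1(G_R)\leq CR\theta$ and $\|G_{R+1}-G_R\|\leq C\theta$.
\end{prop}

\begin{proof}
Choose $R_0>|m|$ so large that \eqref{eq:transverse} holds for $R\geq R_0$. Put $b_i=\Phi^{e_i}(F_0)-F_0$. The identities
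\[
F_0-F=\sum_v[s_v,F]s_v,\qquad\Phi^{e_i}(F_0)-F=\sum_{e\in\Lambda^{e_i}}[s_e,F]s_e^*
\]
show that $\sigma_{Cj}(b_i)$ and $\sigma_{Cj}(1-F_0^2)$ are at most $C\eps_j(F)$. By Lemma \ref{lem:transfer}(d),
\begin{equation}\label{eq:small}
\|\cL^n(b_i^2)\|\leq C\theta^2\quad\text{and}\quad\|\cL^n(1-F_0^2)\|\leq C\theta\qquad\text{whenever }|n|_\infty\geq R-|m|.
\end{equation}
The Kadison--Schwarz inequality then gives $\|\cL^n(b_i)\|\leq C\theta$ for these $n$. By \eqref{eq:module},
\begin{equation}\label{eq:step}
\cL^n(F_0)-\cL^{n+e_i}(F_0)=\cL^{n+e_i}(b_i).
\end{equation}
Applying this once for each color gives $\|G_{R+1}-G_R\|\leq C\theta$.

Now fix a unit vector $\xi$ and let $f=F_0^{[R\one]}$. By Lemma \ref{lem:transfer}(a), $F_0^{[n]}-F_0^{[n+e_i]}=b_i^{[n+e_i]}$. If $|n|_\infty\geq R$, this has norm at most $C\theta$, by Lemma \ref{lem:transfer}(b) and \eqref{eq:small}. For each color $l$, join $Re_l$ to $R\one$ by an increasing lattice path of $(k-1)R$ steps. Summing along it gives
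\[
\|f-F_0^{[Re_l]}\|\leq CR\theta.
\]
Since $F_0^{[Re_l]}\in\sF_{Re_l}\otimes H$, it follows that $\|f-P_{Re_l}f\|\leq CR\theta$ for every $l$. Transversality yields
\begin{equation}\label{eq:key}
\|f-P_mf\|\leq CR\theta,
\end{equation}
uniformly in $\xi$. We deduce the two bounds that make up $\eps_1(G_R)$ from this. Write $n=R\one-m$ and $G=G_R$.

\emph{The operator $G$ is almost a symmetry.} By Lemma \ref{lem:transfer}(a), $f-P_mf=(F_0-\Phi^n(G))^{[R\one]}$. By \eqref{eq:module},
\[
X:=\cL^n\big((F_0-\Phi^n(G))^2\big)=\cL^n(F_0^2)-G^2.
\]
As $\xi$ is arbitrary, \eqref{eq:key} and Lemma \ref{lem:transfer}(b) give $\|\cL^m(X)\|\leq C(R\theta)^2$. Lemma \ref{lem:transfer}(c), applied to $X^{1/2}$, gives $\|X\|\leq C(R\theta)^2$. Since $R\theta\leq1$, \eqref{eq:small} now shows that
\[
\|1-G^2\|\leq\|\cL^n(1-F_0^2)\|+\|X\|\leq CR\theta.
\]

\emph{The operator $G$ almost commutes with the generators.} Put $G'=\cL^{n-e_i}(F_0)$. By Lemma \ref{lem:transfer}(a),
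\[
P_{m+e_i}f-P_mf=(G'-\Phi^{e_i}(G))^{[m+e_i]}.
\]
The norm of the left-hand side is at most $\|f-P_mf\|$. So \eqref{eq:key} and Lemma \ref{lem:transfer}(b),(c) give $\|G'-\Phi^{e_i}(G)\|\leq CR\theta$. By \eqref{eq:step}, $\|G'-G\|\leq C\theta$. For an edge $e$ of color $i$ we conclude that
\[
\|[G,s_e]\|=\|(G-\Phi^{e_i}(G))s_e\|\leq CR\theta.
\]
Finally $[G,s_v]=0$, because $G\in\mathcal B$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\Lambda$ satisfy Hypothesis \ref{hyp} and have transverse colors. There is $c>0$ such that every Fredholm module $(H,F)$ over $C^*(\Lambda)$ with $[F]\neq0$ satisfies
\[
\eps_j(F)\geq\frac c{\log j}\qquad\text{for all }j\geq2.
\]
Consequently \eqref{eq:intro} holds, and no nonzero class is finitely summable on $\cA_\Lambda$.
\end{thm}

\begin{proof}
Let $C$ and $R_0$ be as in Proposition \ref{prop:main}, let $\eta_0$ be as in Corollary \ref{cor:gap}, and put $\eta=\min(1,\eta_0/C)$. For $K>0$ and $R=\lceil K\log j\rceil$ we have
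\[
R\,(j\rho_*^{-R})^{1/2}\leq(K\log j+1)\,j^{(1-K\log\rho_*)/2}.
\]
As $K\to\infty$, the right-hand side tends to $0$ uniformly in $j\geq2$. Fix $K$ so that it is at most $\eta/2$ and $K\log2\geq R_0$. Put $c=\eta/(2K+4)$.

Suppose that $\eps_j(F)<c/\log j$ for one $j\geq2$. Since $R\leq(K+2)\log j$, we get $R\eps_j(F)\leq\eta/2$, and so $R\theta\leq\eta$. Proposition \ref{prop:main} gives $\eps_1(G_R)\leq\eta_0$. By Corollary \ref{cor:gap}, $[F]=[G_R]=0$. The upper bound in \eqref{eq:intro} is Theorem \ref{thm:existence}(b).
\end{proof}

When the commutators lie in the Macaev ideal, which contains all the Schatten classes, the module itself is trivial up to a compact perturbation.

\begin{cor}\label{cor:macaev}
Under the hypotheses of Theorem \ref{thm:lower}, let $(H,F)$ be a Fredholm module with $\sum_j\eps_j(F)/j<\infty$. Then $F$ is a compact perturbation of a self-adjoint unitary which commutes with $C^*(\Lambda)$.
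\end{cor}

\begin{proof}
Take $j=\lceil\rho_*^{R/2}\rceil$ in Proposition \ref{prop:main}, and call the resulting number $\theta_R$. By Cauchy condensation and the monotonicity of $\eps_j(F)$, we have $\sum_R\theta_R<\infty$ and $R\theta_R\to0$. Hence $G_R$ converges in norm, and $\eps_1(G_R)\to0$. The limit is the required operator.
\end{proof}

\begin{rmk}
Twisted spectral triples were introduced in \cite{CM} to give finitely summable geometries to algebras without traces. The phase of a finitely summable, Lipschitz regular twisted triple is a finitely summable Fredholm module \cite[Section 3]{CM}. By Theorem \ref{thm:lower}, if the colors are transverse, then every such triple over an algebra between $\cA_\Lambda$ and $C^*(\Lambda)$ has class zero.
\end{rmk}

\begin{example}[Continuation of Example \ref{ex:two}]\label{ex:cont}
By Example \ref{ex:complete}, both nonzero classes of $C^*(\Lambda_\times)$ satisfy \eqref{eq:intro}.

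Now represent $C^*(\Lambda_{\rm od})$ on $\ell^2(\Z+\frac12)$ by $s_\lambda\delta_z=\delta_{\lambda(z)}$, and let $F\delta_z=\sgn(z)\delta_z$. All the commutators $[F,s_\lambda]$ have finite rank. Let $\Pi=(1+F)/2$. The three edges of color $1$ preserve the range of $\Pi$, and $\Pi-\sum_{e\in\Lambda^{e_1}}s_e\Pi s_e^*$ is the projection onto $\delta_{1/2}$. So the restriction of $[F]$ to $\cO_3$ is the class of the Toeplitz extension, which generates $K^1(\cO_3)\cong\Z/2$. Thus $[F]\neq0$, although $\eps_j(F)=0$ for large $j$.

The two graphs have the same stationary $2$-Bratteli diagram, and hence the same spectral triples in the sense of \cite{FGJKP}. Summability on $\cA_\Lambda$ is therefore determined neither by that diagram nor by the $C^*$-algebra.
\end{example}

\section{Higher-rank graphs from Euclidean buildings}\label{sec:buildings}

In this section we verify transversality for the geometric examples which first motivated the study of $k$-graphs. We use \cite{AB} for buildings, and we follow \cite{Pa} for type-rotating maps.

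\subsection{The $k$-graph of a building}

Let $\mathbb A$ be a Euclidean space of dimension $k$ with a root system, which need not be reduced or irreducible. Let $W_0$ be its Weyl group, with simple reflections $\mathsf s_1,\dots,\mathsf s_k$ and longest element $w_0$. Identify the coweight lattice with $\Z^k$ so that the $e_i$ are the fundamental coweights. In this section $t_n$ denotes translation by $n$, and $W=\Z^k\rtimes W_0$. Let $\sa$ be the fundamental alcove, and let $\ell(w)$ be the number of walls between $\sa$ and $w\sa$. Counting walls gives
\begin{equation}\label{eq:lengths}
\ell(t_{m+n})=\ell(t_m)+\ell(t_n),\qquad\ell(vt_n)=\ell(v)+\ell(t_n)\qquad(m,n\in\N^k,\ v\in W_0).
\end{equation}

Let $\mathfrak X$ be a thick, locally finite Euclidean building modelled on $\mathbb A$. We assume that it is \emph{regular}: the number of alcoves on a panel depends only on the type of the panel. As in \cite{Pa}, the root system is chosen so that these numbers are invariant under $W$.

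A \emph{chart} is a map $\psi w$, where $\psi:\mathbb A\to\mathfrak X$ is a type-preserving isometry onto an apartment and $w\in W$. A \emph{marked alcove} is the restriction $\psi|_{\sa}$ of a chart. Its \emph{vertex} is $\psi(0)$, and the vertices arising in this way are called \emph{good}. Marked alcoves have a $W$-valued distance, defined by $\delta(\psi w|_{\sa},\psi w'|_{\sa})=w^{-1}w'$. We use three standard facts \cite[Chapter 5]{AB}.
\begin{enumerate}
\item[(B1)] If $\ell(ww')=\ell(w)+\ell(w')$, then $\delta(\cc,\cc'')=ww'$ if and only if there is $\cc'$ with $\delta(\cc,\cc')=w$ and $\delta(\cc',\cc'')=w'$. Such a $\cc'$ is unique.
\item[(B2)] The number $q_w$ of marked alcoves at distance $w$ from a given one depends only on $w$, and $q_w=q_{w^{-1}}$.
\item[(B3)] A map from a set of alcoves of $\mathbb A$ to $\mathfrak X$ which preserves $\delta$ extends to a chart. The extension is unique on the convex hull of the set.
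\end{enumerate}

Let $\Gamma$ be a group of automorphisms of $\mathfrak X$ which take charts to charts. Assume that $\Gamma$ acts freely on the good vertices, with $h<\infty$ orbits.

\begin{defn}
Let $\widetilde\Lambda^n$ be the set of pairs $(\bb,\cc)$ of marked alcoves with $\delta(\bb,\cc)=t_n$. Such a pair has range $\bb$ and source $\cc$. We put $\Lambda(\mathfrak X,\Gamma)=\Gamma\backslash\widetilde\Lambda$.
\end{defn}

By (B1) and \eqref{eq:lengths}, $\widetilde\Lambda$ is a $k$-graph. Since $\Gamma$ acts freely, $\Lambda=\Lambda(\mathfrak X,\Gamma)$ is a finite $k$-graph. By (B2) it satisfies Hypothesis \ref{hyp} with $x$ constant, $y\equiv1$ and $\rho^n=q_{t_n}$. Thickness gives $\rho_i>1$. In type $\widetilde A_2$ this is the construction of Robertson and Steger \cite{RS}.

Let $\Omega$ be the space of chambers at infinity of $\mathfrak X$. By (B3), an infinite path in $\widetilde\Lambda$ is a sector based at a good vertex $o$, that is, a pair $(o,\omega)$ with $\omega\in\Omega$. Two such paths are shift equivalent exactly when the sectors share a subsector, which means that they have the same $\omega$. So the path groupoid of $\Lambda$ is $\Gamma\backslash\{(o,o',\omega)\}$. This is the product of $\Gamma\ltimes\Omega$ with the full equivalence relation on $h$ points. Writing $C^\infty(\Omega)$ for the locally constant functions, we obtain
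\begin{equation}\label{eq:morita}
C^*(\Lambda)\cong M_h\big(C(\Omega)\rtimes_r\Gamma\big),\qquad\cA_\Lambda\cong M_h\big(C^\infty(\Omega)\rtimes_{\rm alg}\Gamma\big).
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $K'\subseteq K$ be nonempty finite convex sets of alcoves of $\mathbb A$. The number of ways to extend the restriction of a chart from $K'$ to $K$ does not depend on the chart.
\end{lemma}

\begin{proof}
By induction we may assume that $K$ is the convex hull of $K'$ and one alcove $\sa'\notin K'$, adjacent to some $\sa''\in K'$. By convexity, all of $K'$ lies on one side of the wall between $\sa'$ and $\sa''$. So we may send $\sa'$ to any alcove on the image of the common panel, other than the image of $\sa''$, and $\delta$ is preserved. By (B3), each choice extends uniquely to $K$. The number of choices is fixed by regularity.
\end{proof}

\subsection{Transversality and boundary crossed products}

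\begin{thm}\label{thm:building}
If $k\geq2$, then the colors of $\Lambda(\mathfrak X,\Gamma)$ are transverse.
\end{thm}

\begin{proof}
Fix $R\geq1$, and put $n=R\one$ and $l=\ell(w_0)$. We prove \eqref{eq:transverse} with $m=\one$ and $C=4l^2q_{w_0}$.

\emph{Step 1: reduction to a pair of sources.} For a marked alcove $\cc$ and $n'\in\N^k$, let $X_{n'}(\cc)=\{\bb:\delta(\bb,\cc)=t_{n'}\}$. For $n'\leq n$, taking terminal segments gives a map $\pi_{n'}:X_n(\cc)\to X_{n'}(\cc)$.

Lift each pair of paths with a common range to $\widetilde\Lambda$, and sort the pairs by the $\Gamma$-orbit of their sources $(\cc,\cc')$. This splits $\sF_n$ into orthogonal summands, compatibly with all the subspaces $\sF_{n'}$. The summand of $(\cc,\cc')$ consists of the functions on $X_n(\cc)$ which are supported in $X_n(\cc)\cap X_n(\cc')$, with the $L^2$-norm of the uniform probability measure on $X_n(\cc)$. Its intersection with $\sF_{n'}$ consists of the functions $g\circ\pi_{n'}$ with $g$ supported in $X_{n'}(\cc)\cap X_{n'}(\cc')$.

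So we may fix $\cc$ and $\cc'$, with vertices $o$ and $o'$, and take $f$ in this summand. Put $g_i=P_{Re_i}f$ and $\eta^2=\sum_i\|f-g_i\|^2$.

\emph{Step 2: a partition of $X_n(\cc)$.} Since $w_0n=-n$, the element $u=t_nw_0$ is an involution with $u(0)=n$. Counting walls gives $\ell(u)=\ell(t_n)-l$ and $\ell(uv)=\ell(u)+\ell(v)$ for $v\in W_0$. As $uw_0u=t_{2n}w_0$, we also have $\ell(uw_0u)=2\ell(u)+l$.

For a marked alcove $\dd$ with vertex $o$, let $Y(\dd)=\{\bb:\delta(\bb,\dd)=u\}$. These sets are pairwise disjoint and have the same size. By (B1), $X_n(\cc)$ is the union of the $Y(\dd)$ over the $q_{w_0}$ alcoves $\dd$ opposite to $\cc$ in the link of $o$.

\emph{Step 3: a random gallery.} Fix $\dd_0$ opposite to $\cc$. Choose a reduced word $w_0=\mathsf s_{i_1}\cdots\mathsf s_{i_l}$, and put $v_p=\mathsf s_{i_1}\cdots\mathsf s_{i_p}$. In the link of $o$, consider a panel which lies in an alcove opposite to $\cc$. All but one of the alcoves on this panel are opposite to $\cc$. By thickness we can therefore choose $\dd_1,\dots,\dd_l$, all opposite to $\cc$, with $\delta(\dd_{p-1},\dd_p)=\mathsf s_{i_p}$. By (B3) there is a unique restriction $\psi_0$ of a chart to $W_0\sa$ with $\psi_0v_p|_{\sa}=\dd_p$ for all $p$.

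Let $K$ be a finite convex set of alcoves containing $v\sa$ and $vu\sa$ for all $v\in W_0$. Let $\psi$ be a uniformly random extension of $\psi_0$ to $K$, and put
\[
\bb_p=\psi v_pu|_{\sa}\in Y(\dd_p)\subseteq X_n(\cc).
\]
The vertex of $\bb_p$ is $\psi(v_pn)$. We establish two properties of these random alcoves.

(i) \emph{Each $\bb_p$ is uniform on $Y(\dd_p)$, and $\bb_0$ and $\bb_l$ are independent.} Let $K'$ be the convex hull of $u\sa$ and $w_0u\sa$. Since the lengths in $uw_0u$ add, $K'$ contains $\sa$ and $w_0\sa$, and hence $W_0\sa$. By (B1) and (B3), the extensions of $\psi_0$ to $K'$ correspond bijectively to the pairs in $Y(\dd_0)\times Y(\dd_l)$. By Lemma \ref{lem:uniform}, $\psi|_{K'}$ is uniform among these extensions. So $(\bb_0,\bb_l)$ is uniform on the product. The same argument applied to $v_pK'$ shows that $\bb_p$ is uniform.

(ii) \emph{For each $p\geq1$ there is a color $i$ such that $\pi_{Re_i}(\bb_{p-1})=\pi_{Re_i}(\bb_p)$ for every $\psi$.} Let $\chi$ be a chart with $\chi|_{\sa}=\cc$ and $\chi t_{-n}|_{\sa}=\bb_p$. By (B1), $\chi w_0|_{\sa}=\dd_p$. Thus $\chi$ agrees with $\psi v_pw_0$ on $w_0\sa$ and on $t_{-n}\sa$, and hence on their convex hull. This hull contains the point $-Re_i$ for every $i$. So the vertex of $\pi_{Re_i}(\bb_p)$ is
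\[
\chi(-Re_i)=\psi(v_p(Re_{i^*})),\qquad\text{where }e_{i^*}=-w_0e_i.
\]
The same formula holds with $p-1$ in place of $p$. Since $k\geq2$, we can choose $i$ with $i^*\neq i_p$. Then $\mathsf s_{i_p}$ fixes $e_{i^*}$, so the two vertices coincide. By the second identity in \eqref{eq:lengths} and (B1), an element of $X_{Re_i}(\cc)$ is determined by its vertex. This proves (ii).

By (i), $\mathbb E|f(\bb_p)-g_i(\bb_p)|^2\leq q_{w_0}\eta^2$ for all $p$ and $i$. By (ii), for each $p\geq1$ there is an $i$ with $g_i(\bb_{p-1})=g_i(\bb_p)$. The triangle inequality gives
\begin{equation}\label{eq:coupling}
\mathbb E|f(\bb_0)-f(\bb_l)|^2\leq4l^2q_{w_0}\eta^2.
\end{equation}

\emph{Step 4: conclusion.} Suppose first that $o'\neq o$. The vertices $\psi(n)$ and $\psi(-n)$ of $\bb_0$ and $\bb_l$ are joined by a geodesic with midpoint $o$. Let $2r$ be its length. If $\bb_0$ and $\bb_l$ both lay in $X_n(\cc')$, both vertices would be at distance $r$ from $o'$. Geodesics in $\mathfrak X$ are unique, so this would force $o'=o$. Hence $f(\bb_0)f(\bb_l)=0$ for every $\psi$, and $\mathbb E|f(\bb_0)|^2$ is at most the left-hand side of \eqref{eq:coupling}. Averaging over $\dd_0$ gives
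\[
\|f-P_{\one}f\|^2\leq\|f\|^2\leq4l^2q_{w_0}\eta^2.
\]

Now suppose that $o'=o$. By independence, the variance of $f$ on $Y(\dd_0)$ is at most the left-hand side of \eqref{eq:coupling}. Let $\bar f$ be obtained by averaging $f$ over each $Y(\dd)$. Then $\|f-\bar f\|^2\leq4l^2q_{w_0}\eta^2$. By Step 2, $\bar f$ is supported on the sets $Y(\dd)$ with $\dd$ opposite to both $\cc$ and $\cc'$. The lengths add in $u=t_{n-\one}(t_{\one}w_0)$, so the alcove $\dd$ with $\bb\in Y(\dd)$ is determined by $\pi_{\one}(\bb)$. Step 2 for $R=1$ now shows that $\bar f\in\sF_{\one}$. Therefore $\|f-P_{\one}f\|\leq\|f-\bar f\|$, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:boundary}
Let $\mathfrak X$ and $\Gamma$ be as above, with $k\geq2$. Define $\eps_j$ using any finite generating set of the $*$-algebra $C^\infty(\Omega)\rtimes_{\rm alg}\Gamma$.
\begin{enumerate}
\item[(a)] Every $K$-homology class of $C(\Omega)\rtimes_r\Gamma$ contains a Fredholm module with $\eps_j(F)=O(1/\log j)$.
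\item[(b)] There is $c>0$ such that every Fredholm module over $C(\Omega)\rtimes_r\Gamma$ with nonzero class has $\eps_j(F)\geq c/\log j$ for all $j\geq2$.
\end{enumerate}
In particular, no nonzero class is finitely summable on any subalgebra containing $C^\infty(\Omega)$ and $\Gamma$.
\end{cor}

\begin{proof}
We use \eqref{eq:morita}. For (a), compress the module of Theorem \ref{thm:existence} by a diagonal matrix unit. For (b), apply Theorems \ref{thm:building} and \ref{thm:lower} to $(\C^h\otimes H,1\otimes F)$. Each operation changes the profile only in the same way as a change of generators.
\end{proof}

\begin{rmk}
Nonzero classes do occur. For $k=2$, the group $K_0(C^*(\Lambda))$ contains the cokernel of $(1-A_1^T,\ 1-A_2^T)$ by \cite{Evans}. For $\Lambda(\mathfrak X,\Gamma)$, summing coordinates maps this cokernel onto $\Z/\gcd(\rho_1-1,\rho_2-1)$. An $\widetilde A_2$-building of order $q$ has $\rho_1=\rho_2=q^2$. So for every such building, classical or exotic, and every $\Gamma$ as above, the $K$-theory is finitely generated and nonzero. By the universal coefficient theorem the $K$-homology is nonzero too, and Corollary \ref{cor:boundary} gives the exact summability of each of its nonzero classes.
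\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators: I}, Ann. of Math. 87 (1968), 484--530.

\bibitem{BOS} S. Barlak, T. Omland and N. Stammeier, \emph{On the $K$-theory of $C^*$-algebras arising from integral dynamics}, Ergodic Theory Dynam. Systems 38 (2018), 832--862.

\bibitem{Connes} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem{CM} A. Connes and H. Moscovici, \emph{Type III and spectral triples}, in: Traces in Number Theory, Geometry and Quantum Fields, Vieweg, 2008, 57--71.

\bibitem{DGL} R. J. Deeley, M. Goffeng and L. Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

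\bibitem{EN} H. Emerson and B. Nica, \emph{$K$-homological finiteness and hyperbolic groups}, J. Reine Angew. Math. 745 (2018), 189--229.

\bibitem{Evans} D. G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras}, New York J. Math. 14 (2008), 1--31.

\bibitem{FGJKP} C. Farsi, E. Gillaspy, A. Julien, S. Kang and J. Packer, \emph{Spectral triples and wavelets for higher-rank graphs}, arXiv:1803.09304.

\bibitem{FGJKP2} C. Farsi, E. Gillaspy, A. Julien, S. Kang and J. Packer, \emph{Spectral triples for higher-rank graph $C^*$-algebras}, arXiv:1804.05209.

\bibitem{FGKP} C. Farsi, E. Gillaspy, S. Kang and J. Packer, \emph{Separable representations, KMS states, and wavelets for higher-rank graphs}, J. Math. Anal. Appl. 434 (2016), 241--270.

\bibitem{G} D. M. Gerontogiannis, \emph{On finitely summable Fredholm modules from Smale spaces}, arXiv:2112.02371.

\bibitem{GGM} D. M. Gerontogiannis, M. Goffeng and B. Mesland, \emph{Heat operators and isometry groups of Cuntz--Krieger algebras}, arXiv:2406.07416.

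\bibitem{GM} M. Goffeng and B. Mesland, \emph{Spectral triples and finite summability on Cuntz--Krieger algebras}, Doc. Math. 20 (2015), 89--170.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{aHLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. 268 (2015), 1840--1875.

\bibitem{KaPu} J. Kaminker and I. Putnam, \emph{$K$-theoretic duality for shifts of finite type}, Comm. Math. Phys. 187 (1997), 509--522.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. 6 (2000), 1--20.

\bibitem{L} V. Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. 143 (2008), 559--602.

\bibitem{LSW} J. L\'ecureux, M. de la Salle and S. Witzel, \emph{Strong property (T), weak amenability and $\ell^p$-cohomology in $\widetilde A_2$-buildings}, arXiv:2010.07043.

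\bibitem{Pa} J. Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra 297 (2006), 1--49.

\bibitem{PRS} D. Pask, A. Rennie and A. Sims, \emph{The noncommutative geometry of $k$-graph $C^*$-algebras}, arXiv:math/0512438.

\bibitem{PB} J. Pearson and J. Bellissard, \emph{Noncommutative Riemannian geometry and diffusion on ultrametric Cantor sets}, J. Noncommut. Geom. 3 (2009), 447--480.

\bibitem{PZ} I. Popescu and J. Zacharias, \emph{$E$-theoretic duality for higher rank graph algebras}, $K$-Theory 34 (2005), 265--282.

\bibitem{Pu} M. Puschnigg, \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, arXiv:0806.2759.

\bibitem{RS} G. Robertson and T. Steger, \emph{Affine buildings, tiling systems and higher rank Cuntz--Krieger algebras}, J. Reine Angew. Math. 513 (1999), 115--144.

\bibitem{V} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. 91 (1990), 1--36.

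\end{thebibliography}

\end{document}
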